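\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{inv}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\CR}{\mathrm{CR}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nek}{,\ldots,}
\newcommand{\dbC}{\mathbb{C}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbR}{\mathbb{R}}
\newcommand{\dbZ}{\mathbb{Z}}
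\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{The cup product--restriction property over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efrat and Matzri showed that, over a global field containing the $p$th roots of unity, a class in the second mod-$p$ Galois cohomology which is killed by the $p$th roots of $a_1\nek a_r$ is a sum of cup products with the $a_i$.
We prove this, in all cohomological degrees, for function fields of curves over any henselian field whose residue field has characteristic $\neq p$ and is finite, real closed, or pseudo algebraically closed.
For curves over local fields we determine exactly when the property holds.
We also prove a converse: among finitely generated fields of characteristic $0$, the property characterizes number fields.
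\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime number.
All fields under study have characteristic $\neq p$.
For a field $F$ with a primitive $p$th root of unity $\zeta$ we write $H^n(F)=H^n(G_F,\dbZ/p)$.
Whenever we apply this notation, or one of the properties below, to a field, we assume that the field contains $\zeta$.

Given $a_1\nek a_r\in F^\times$, put $L=F(a_1^{1/p}\nek a_r^{1/p})$.
For each $n\geq1$ there is a complex
\begin{equation}
\label{complex}
H^{n-1}(F)^r\xrightarrow{\ (\beta_i)\mapsto\sum_i(a_i)\cup\beta_i\ }H^n(F)\xrightarrow{\ \res\ }H^n(L).
\end{equation}
Its exactness for $n=2$ is the \textsl{cup product--restriction property} of Efrat and Matzri \cite{EM15}.
It says that every central simple algebra of exponent $p$ which splits over $L$ is similar to a tensor product of symbol algebras with first slots $a_1\nek a_r$.
In Tignol's notation, ${}_p\Br(L/F)=\Dec(L/F)$.
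We say that $F$ \textsl{satisfies $\CR_r$} if this holds for all $a_1\nek a_r\in F^\times$.
Clearly $\CR_{r+1}$ implies $\CR_r$.

Property $\CR_r$ is known when:
\begin{enumerate}
\item[(i)] $r=1$, by the theory of cyclic algebras;
\item[(ii)] $p=r=2$ \cite[Cor.\ 2.8]{Tig81};
\item[(iii)] $F$ is a global field (\cite[Cor.\ 3.18]{ELTW83} for $p=2$, and \cite{EM15} for all $p$).
\end{enumerate}
Cases (ii) and (iii) form the Main Theorem of \cite{EM15}, where they are applied to triple Massey products.
The vanishing of these products has since been proved over all fields \cite{Mat14}, \cite{EM17}, \cite{MT16}, and that of Massey products of any length over number fields \cite{HW23}.
The property itself does not hold over all fields.
Counterexamples appear in \cite{ART79}, \cite{STW82}, \cite{ELTW83} for $p=2$ and $r=3$, including one over $\dbC(x,y)$ \cite[(5.8)]{ELTW83}, and in \cite{Tig87}, \cite{McK11} for $p$ odd and $r=2$.

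We establish the property, in all degrees, for a class of fields of unbounded cohomological dimension.
Recall that a field is \textsl{pseudo algebraically closed} (PAC) if every geometrically integral variety over it has a rational point.
Separably closed fields are PAC.

\begin{mainthm}
Let $K$ be a henselian valued field whose residue field has characteristic $\neq p$ and is finite, real closed, or PAC.
Let $F$ be an extension of $K$ of transcendence degree $\leq1$.
Then (\ref{complex}) is exact for all $n$, all $r$, and all $a_1\nek a_r\in F^\times$.
\end{mainthm}

The value group is arbitrary, and may be trivial.
Thus the theorem applies to curves over $\dbQ_\ell$ and $\dbF_\ell((t))$ for $\ell\neq p$, and over iterated Laurent series fields over $\dbQ_\ell$, $\dbF_\ell$, $\dbR$ or $\dbC$.
We know of no earlier proof even for $n=2$ and $F=\dbQ_\ell(\zeta)(t)$.

The hypothesis on the residue characteristic is needed.
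Over local fields we obtain a complete answer.

\begin{thm}
\label{local fields}
Let $F$ be a function field in one variable over a local field $K$.
Then $F$ satisfies $\CR_r$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(1)] $K$ is not a finite extension of $\dbQ_p$;
\item[(2)] $r=1$;
\item[(3)] $p=r=2$.
\end{enumerate}
\end{thm}

The bound on the transcendence degree is needed too, over every base field.

\begin{thm}
\label{converse}
Let $F/K$ be a finitely generated extension of transcendence degree $d$.
Assume that $d\geq2$, or that $d=1$ and $K$ is a global field.
\begin{enumerate}
\item[(a)] If $F$ has characteristic $0$, then it does not satisfy $\CR_3$.
\item[(b)] If $r\geq2$ and $(p,r)\neq(2,2)$, then some finite extension of $F$ does not satisfy $\CR_r$.
\end{enumerate}
\end{thm}

Together with (iii), this yields a converse to the theorem of Efrat and Matzri.

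\begin{cor}
A finitely generated field of characteristic $0$ satisfies $\CR_r$ for all $r$ if and only if it is a number field.
In any characteristic, if $r\geq2$ and $(p,r)\neq(2,2)$, then all finite extensions of a finitely generated field $F$ satisfy $\CR_r$ if and only if $F$ is finite or global.
\end{cor}

Outside the cases covered by Theorem \ref{converse}(a), we do not decide whether the finite extension in (b) is necessary.

The Main Theorem follows from a transfer principle from the residue field to $K$ (Theorem \ref{transfer}), and (iii) is one of its starting cases.
The proof uses the Leray spectral sequence of a Berkovich curve, as in the work of Ducros \cite{Duc08}.
It is modeled on the patching arguments of Harbater, Hartmann and Krashen \cite{HHK14} and of Mehmeti \cite{Meh19}.
The idea that norms on the overlaps do not obstruct patching appears, for tori, in \cite{CHHKPS20}.
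The negative results are proved in \S\ref{wild} and \S\ref{surfaces}.
For an earlier use of valuations of residue characteristic $2$ in counterexamples of this kind, see \cite{Jac87}.

\section{Preliminaries in Galois cohomology}
We write $(a)\in H^1(F)$ for the Kummer class of $a\in F^\times$, and $(a_1\nek a_n)$ for the symbol $(a_1)\cup\cdots\cup(a_n)$.
Thus $(a,1-a)=(a,-a)=0$.
We identify $H^2(F)$ with ${}_p\Br(F)$.
For a finite subspace $W$ of $H^1(F)$ let $F_W$ be the corresponding Kummer extension, and put $F_w=F_{\langle w\rangle}$.
We shall use three standard facts.

First, $H^n(F)$ is generated by symbols \cite{Voe11}.
Let $F_1\nek F_s$ be the completions of $F$ at pairwise inequivalent nontrivial absolute values.
The $p$th powers are open in $F_i^\times$, so weak approximation shows that
\begin{equation}
\label{approximation}
H^n(F)\to\textstyle\bigoplus_{i=1}^sH^n(F_i)\quad\text{is surjective for }n\geq1.
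\end{equation}

Second, for $0\neq w\in H^1(F)$ and $n\geq1$ there is an exact sequence
\begin{equation}
\label{cyclic}
H^n(F_w)\xrightarrow{\Cor}H^n(F)\xrightarrow{w\cup}H^{n+1}(F)\xrightarrow{\res}H^{n+1}(F_w),
\end{equation}
which comes from the work of Voevodsky; see \cite[Th.\ 6]{LMS07}.

Third, let $E$ be a henselian valued field with value group $\Gamma$ and residue field $\bar E$ of characteristic $\neq p$.
Then $H^*(\bar E)$ is a subring of $H^*(E)$, functorially in $E$.
Let $(t_i)$ be any ordered family in $H^1(E)$ whose values form a basis of $\Gamma/p\Gamma$.
Then $H^*(E)$ is a free $H^*(\bar E)$-module on the \textsl{monomials} $t_I=t_{i_1}\cup\cdots\cup t_{i_m}$, where $I=\{i_1<\cdots<i_m\}$ \cite[\S3]{Wad83}.

\section{The cup product--restriction property}
Let $W$ be a finite subspace of $H^1(F)$.
A \textsl{relation} on $W$ is an element of the kernel of the cup product $W\otimes H^*(F)\to H^*(F)$.
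It is \textsl{elementary} if it has the form $w\otimes\eta$.
We consider two properties of $F$:
\begin{enumerate}
\item[(R)] For every $W$, the kernel of $H^*(F)\to H^*(F_W)$ is $W\cup H^*(F)$.
\item[(S)] For every $W$, each relation on $W$ is a sum of elementary relations.
\end{enumerate}
Property (R) is the exactness of all the complexes (\ref{complex}).
In degree $1$ it always holds, by Kummer theory.
Property (S) is a general form of the common slot lemma; compare \cite{ELTW83} for $p=2$.

\begin{lem}
\label{permanence}
\begin{enumerate}
\item[(a)] Each of $\CR_r$, {\rm(R)} and {\rm(S)} depends only on $G_F$, and passes to directed unions of fields.
\item[(b)] If a finite extension of $F$ of degree prime to $p$ satisfies $\CR_r$, then so does $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because Galois cohomology commutes with directed unions.
For (b), apply the corestriction and the projection formula.
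\end{proof}

Call a field $k$ \textsl{admissible} if all extensions of $k(\zeta)$ of transcendence degree $\leq1$ satisfy (R), and all its algebraic extensions satisfy (S).
Algebraic extensions of admissible fields are admissible.
By Lemma \ref{permanence}(a), admissibility also passes to directed unions and descends along purely inseparable extensions.

\begin{prop}
\label{henselian}
Let $E$ be a henselian valued field with residue field $\bar E$ of characteristic $\neq p$.
If $\bar E$ satisfies {\rm(R)}, or {\rm(S)}, then so does $E$.
\end{prop}
\begin{proof}
Write $W=W_0\oplus\langle t_1\nek t_s\rangle$, where $W_0=W\cap H^1(\bar E)$ and $t_1\nek t_s$ have independent values in $\Gamma/p\Gamma$.
Extend $t_1\nek t_s$ to a family $(t_i)$ as in \S2.

(R)\quad
Modulo $W\cup H^*(E)$, every class has the form $\sum_Ix_I\cup t_I$, where $x_I\in H^*(\bar E)$ and the sets $I$ avoid $1\nek s$.
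The residue field of $E_W$ is $\bar E_{W_0}$.
Its value group $\Gamma'$ is obtained from $\Gamma$ by dividing the values of $t_1\nek t_s$ by $p$, so the values of the other $t_i$ stay independent in $\Gamma'/p\Gamma'$.
Hence, if the class dies in $E_W$, then every $x_I$ dies in $\bar E_{W_0}$, and so lies in $W_0\cup H^*(\bar E)$.

(S)\quad
The span $D$ of the elementary relations is a right $H^*(E)$-module.
If $s=0$, then every relation is a sum $\sum_Iz_I\cup t_I$ in which the $z_I$ are relations over $\bar E$, and we are done.

Suppose that $s\geq1$.
Put $t=t_s$ and $W'=W_0\oplus\langle t_1\nek t_{s-1}\rangle$.
Let $R$ be the $H^*(\bar E)$-span of the monomials which do not involve $t$.
It is a subring, and $H^*(E)=R\oplus(t\cup R)$.
The module $D$ contains $w\otimes(w+(-1))$ for all $w\in W$.
By polarization it contains $w\otimes t+t\otimes w$ for $w\in W'$.
Hence every relation is congruent modulo $D$ to a relation $z'+t\otimes x$, with $z'\in W'\otimes R$ and $x\in R$.
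Necessarily $x=0$, and $z'$ is a relation on $W'$.
We conclude by induction on $s$.
\end{proof}

\section{Finite, real closed, and PAC fields}

\begin{prop}
\label{base}
Finite fields, real closed fields, and PAC fields are admissible.
\end{prop}
\begin{proof}
Let $k$ be such a field.
An algebraic extension $F$ of $k(\zeta)$ either has $\cd_pF\leq1$, or is real closed with $p=2$ and $H^*(F)=\dbF_2[(-1)]$.
In both cases (R) and (S) are clear.
By Lemma \ref{permanence}(a), it remains to prove (R) for a function field $F$ in one variable over $k$.
Let $\alpha\in H^n(F)$, $n\geq2$, be killed by $F_W$, and let $w_i=(a_i)$, $1\leq i\leq r$, be a basis of $W$.

\medskip
Case 1: $k$ is finite.
Then $\cd_pF=2$, and the case $n=2$ is \cite[Main Theorem (1)]{EM15}.

\medskip
Case 2: $k$ is real closed.
We have $\cd_pF\leq1$ unless $p=2$ and $F$ is formally real.
In that case let $X_F$ be the space of orderings of $F$.
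By classical results of Witt, restriction to the real closures maps $H^m(F)$ onto the group of continuous functions $X_F\to\dbZ/2$ for $m\geq1$, and is injective for $m\geq2$; see \cite[\S7]{Sch94}.
An ordering in the support of $\alpha$ does not extend to $F_W$.
So this support is a disjoint union of clopen sets $Z_i$ with $a_i<0$ on $Z_i$.
If $\beta_i\in H^{n-1}(F)$ has support $Z_i$, then $\alpha=\sum_iw_i\cup\beta_i$.

\medskip
Case 3: $k$ is PAC.
We adapt the argument of \cite[\S4]{EM15}.
Algebraic extensions of $k$ are PAC and have cohomological dimension $\leq1$ \cite[Ch.\ 11]{FJ08}.
We may therefore assume that $n=2$, that $k$ is perfect and contains $\zeta$, and that $F=k(C)$ for a smooth projective geometrically connected curve $C$.

The group $\Br(C)$ embeds in $H^1(k,\Pic C_{\bar k})$, which is zero because torsors under the Jacobian have rational points.
Also $H^3(C,\dbZ/p)=H^1(k)$.
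For a closed point $P$ with completion $F_P$, the residue map identifies $H^2(F_P)$ with $H^1(k(P))$.
Let $\Inv_P$ be its composition with the corestriction to $H^1(k)$.
The localization sequence becomes the exact sequence (cf.\ \cite{Efr01})
\begin{equation}
\label{PAC}
0\to H^2(F)\to\textstyle\bigoplus_PH^2(F_P)\xrightarrow{\sum_P\Inv_P}H^1(k).
\end{equation}

Choose the basis so that $w_{s+1}\nek w_r$ is a basis of $W\cap H^1(k)$.
Let $S$ be the finite set of points $P$ with $\alpha_P\neq0$.
For $P\in S$, Proposition \ref{henselian} gives $\alpha_P=\sum_i\alpha_{i,P}$ with $\alpha_{i,P}\in w_i\cup H^1(F_P)$.
Put $\tau_i=\sum_{P\in S}\Inv_P(\alpha_{i,P})$, and write $\tau_i=(c_i)$ with $c_i\in k^\times$.
Then $\sum_i\tau_i=0$, and for $i>s$ the class $\tau_i$ is a multiple of $w_i$.

The classes $w_1\nek w_s$ stay independent over $\bar k(C)$.
So the cover of $C$ given by $z_i^p=a_i/c_i$, $i\leq s$, is geometrically integral, and its $k$-points are dense.
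We obtain $Q\in C(k)\setminus S$ such that $w_i=\tau_i$ in $H^1(F_Q)$ for $i\leq s$.
Let $\alpha_{i,Q}\in H^2(F_Q)$ have invariant $-\tau_i$.
Then $\alpha_{i,Q}\in w_i\cup H^1(F_Q)$ for all $i\leq r$, and $\sum_i\alpha_{i,Q}=0$.

By (\ref{PAC}) there are $\alpha_i\in H^2(F)$ with components $\alpha_{i,P}$ at $P\in S\cup\{Q\}$ and $0$ elsewhere, and $\alpha=\sum_i\alpha_i$.
The restriction of $\alpha_i$ to $F_{w_i}$ is everywhere locally trivial.
It is therefore trivial, by (\ref{PAC}) for $F_{w_i}$.
Now (\ref{cyclic}) gives $\alpha_i\in w_i\cup H^1(F)$.
\end{proof}

\section{Curves over henselian fields}
\label{curves}
Let $K$ be a perfect field containing $\zeta$, henselian for a nontrivial real valuation whose value group has finite rational rank.
For the moment the residue characteristic is arbitrary.
Let $C$ be a smooth projective connected curve over $K$, with function field $F$.
Let $X$ be the Berkovich analytification of $C_{\hat K}$, where $\hat K$ is the completion of $K$.
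It is a compact Hausdorff space.

We attach to each $x\in X$ a completion $F_x$ of $F$.
If $x$ lies over the generic point of $C$, then $F_x$ is the completed residue field $\cH(x)$.
Distinct such points give inequivalent absolute values on $F$.
If $x$ lies over a closed point $P$, then $F_x$ is the completion of $F$ at $P$.

A point $x$ is of \textsl{type $3$} if $|\cH(x)^\times|/|K^\times|$ is not torsion.
The residue field of $F_x$ is then algebraic over that of $K$, by Abhyankar's inequality.
Since $|K^\times|$ does not span $\dbR_{>0}$ over $\dbQ$, every open cover of $X$ is refined by a finite cover by compact sets, any two of which meet in a finite set of points of type $3$ \cite[\S2]{Meh19}.

\begin{lem}
\label{topology}
Let $\cG$ be a sheaf of abelian groups on $X$.
Then $H^q(X,\cG)=0$ for $q\geq2$.
If $\cG(X)\to\bigoplus_{x\in\Sigma}\cG_x$ is surjective for every finite set $\Sigma$ of points of type $3$, then also $H^1(X,\cG)=0$.
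\end{lem}
\begin{proof}
A class $c\in H^q(X,\cG)$, $q\geq1$, vanishes on the members $A_1\nek A_m$ of some compact cover as above.
Put $B_j=A_1\cup\cdots\cup A_j$ and $\Sigma=B_{j-1}\cap A_j$.
By the Mayer--Vietoris sequence for closed sets, the kernel of
\[
H^q(B_j,\cG)\to H^q(B_{j-1},\cG)\oplus H^q(A_j,\cG)
\]
is a quotient of the cokernel of $H^{q-1}(X,\cG)\to H^{q-1}(\Sigma,\cG)$.
This cokernel is zero in both cases.
By induction, $c$ vanishes on $B_m=X$.
\end{proof}

For a dense open $U\subseteq C$, let $f_U$ be the morphism from the \'etale site of $U_{\hat K}^{\an}$ to the topological space $X$.
Define sheaves on $X$ by
\[
\cF^n=\varinjlim_UR^nf_{U*}\dbZ/p.
\]
We use two theorems of Berkovich.
Higher direct images of constructible $\dbZ/p$-sheaves under morphisms of finite type commute with analytification, in any residue characteristic \cite{Ber95}.
The higher direct images from the \'etale site to the underlying topological space have as stalks at $x$ the Galois cohomology groups of $\cH(x)$ \cite[Prop.\ 4.2.4]{Ber93}.
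As $G_{\hat K}=G_K$, these give $H^n(U_{\hat K}^{\an},\dbZ/p)=H^n(U,\dbZ/p)$ and
\[
\cF^n_x=H^n(F_x)\quad\text{for all }x\in X.
\]
(For $x$ over a closed point, apply the first theorem to the inclusion $U\to C$, and then the second on $X$.)

For discretely valued $K$, the next result is a variant of the local-global principle of \cite{HHK14}.

\begin{prop}
\label{LGP}
The map $H^n(F)\to\cF^n(X)$ is surjective for $n\geq1$ and bijective for $n\geq2$.
\end{prop}
\begin{proof}
Cohomology on the compact space $X$ commutes with direct limits.
So the Leray spectral sequences of the $f_U$, together with Lemma \ref{topology}, give an exact sequence
\[
0\to H^1(X,\cF^{n-1})\to H^n(F)\to\cF^n(X)\to0.
\]
For $n\geq2$ the left term is zero, by (\ref{approximation}) and Lemma \ref{topology}.
\end{proof}

\begin{thm}
\label{transfer}
Let $K$ be any henselian valued field whose residue field $k$ has characteristic $\neq p$.
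If $k$ is admissible, then so is $K$.
\end{thm}
\begin{proof}
Let $K_0\subseteq K$ be generated by lifts of a transcendence basis of $k$ over its prime field.
Then $K$ is the directed union of the relative algebraic closures of the finitely generated extensions of $K_0$ in $K$.
Each of these is henselian and has a value group of finite rational rank.
By Hensel's lemma, $k$ is purely inseparable over its residue field.
We may thus assume that the value group of $K$ has finite rational rank.
Passing to the coarsening of rank $1$ and arguing by induction on the rank, we may also assume that the rank is $1$.

Algebraic extensions of $K(\zeta)$ satisfy (R) and (S), by Proposition \ref{henselian}.
It remains to prove (R) for function fields $F$ in one variable over $K(\zeta)$.
After replacing $K$ by the perfect closure of $K(\zeta)$, we are in the setting of this section.

Every $F_x$ satisfies (R), by Proposition \ref{henselian}.
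Indeed, its residue field either has transcendence degree $\leq1$ over $k$, or is a finite extension of $K$.
By the same proposition, $F_x$ satisfies (S) when $x$ is of type $3$.

Fix a finite subspace $W\subseteq H^1(F)$ and $m\geq1$.
Let $\mathcal Z$ and $\mathcal I$ be the kernel and the image of the cup product $W\otimes\cF^m\to\cF^{m+1}$.

\medskip
{\bf Claim:} \ $H^1(X,\mathcal Z)=0$.

Let $\Sigma$ be a finite set of points of type $3$, and let $x\in\Sigma$.
Split $W$ into the kernel of $W\to H^1(F_x)$ and a complement, and apply (S) to the complement.
This shows that $\mathcal Z_x$ is spanned by tensors $w\otimes\eta$, where $0\neq w\in W$, $\eta\in H^m(F_x)$, and $w\cup\eta=0$.
By Lemma \ref{topology}, it suffices to extend such a tensor to a global section of $\mathcal Z$ which vanishes on $\Sigma\setminus\{x\}$.

Choose a place $y$ of $F_w$ above $x$.
Then $\eta$ is the corestriction of a class $\eta_y\in H^m((F_w)_y)$.
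This is obvious if $w$ vanishes in $F_x$, and follows from (\ref{cyclic}) otherwise.
By (\ref{approximation}), some $\eta'\in H^m(F_w)$ restricts to $\eta_y$ at $y$, and to $0$ at all other places above $\Sigma$.
We have $w\cup\Cor(\eta')=0$ by the projection formula.
So $w\otimes\Cor(\eta')$ is the required section, and the claim follows.

\medskip
Now suppose that $\alpha\in H^{m+1}(F)$ dies in $F_W$.
Since every $F_x$ satisfies (R), the image of $\alpha$ in $\cF^{m+1}(X)$ lies in $\mathcal I(X)$.
By the claim it lifts to $W\otimes\cF^m(X)$, and by Proposition \ref{LGP} to an element $\sum_iw_i\otimes\beta_i$ of $W\otimes H^m(F)$.
The injectivity in Proposition \ref{LGP} gives $\alpha=\sum_iw_i\cup\beta_i$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Combine Proposition \ref{base} and Theorem \ref{transfer}.
\end{proof}

\section{The case of residue characteristic $p$}
\label{wild}
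Let $E$ be a field of characteristic $0$, complete for a real valuation $v$ with $v(p)>0$.
Let $\Gamma$ be its value group, and put
\[
e=p\,v(\zeta-1)=\tfrac p{p-1}v(p).
\]
Recall that $1-x$ is a $p$th power if $v(x)>e$.
We call $f,g\in E^\times$ \textsl{independent} if their values are linearly independent in $\Gamma/p\Gamma$.
The \textsl{depth} of $f\in E^\times$ is
\[
d(f)=\sup\{v(1-fg^p)\mid g\in E^\times\}\in[0,\infty].
\]
Note that $d(ff')\geq\min(d(f),d(f'))$.

\begin{lem}
\label{symbols}
Let $x,y,z\in E^\times$ have positive values.
\begin{enumerate}
\item[(a)] If $d(f)+d(g)>e$, then $(f,g)=0$.
\item[(b)] If $v(xy)=e$, then $(1-x,1-y)=(1-xy,x)$.
\item[(c)] If $p$ is odd and $v(xyz)=e$, then $(1-x,1-y,1-z)=(1-xyz,x,y)$.
\item[(d)] There are a complete extension $E'$ of $E$ with value group $\Gamma$, and $\nu\in E'$ with $v(\nu)=e$, such that $(1-\nu,f,g)\neq0$ in $H^3(E')$ for all independent $f,g$.
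\end{enumerate}
\end{lem}
\begin{proof}
Let $x,y\neq0,1$ be arbitrary with $xy\neq1$.
The elements $\frac{1-x}{1-xy}$ and $\frac{x(1-y)}{1-xy}$ have sum $1$.
Expanding their symbol gives
\[
(1-x,1-y)=(1-xy,xu),\qquad u=\frac{1-y}{(1-x)(1-xy)}.
\]
This proves (a).
If $v(x),v(y)>0$, then $d(u)>0$, and (b) follows from (a).
In (c) we get
\[
(1-x,1-y,1-z)=-(1-xy,1-z,xu)=-(1-xyz,xy,x)=(1-xyz,x,y).
\]

For (d), let $E'$ be the completion of $E(S)$ for the Gauss valuation, and let $\nu=(\zeta-1)^pS$.
The $p$th root of $1-\nu$ generates an unramified extension of degree $p$, with residue equation $Z^p-Z+S=0$.
So $(1-\nu,f)$ is represented by a division algebra of degree $p$, whose reduced norms have values in $p\Gamma+\dbZ v(f)$.
Hence $g$ is not a reduced norm.
By \cite[Th.\ 12.2]{MS82}, this is equivalent to $(1-\nu,f,g)\neq0$.
\end{proof}

\begin{lem}
\label{depth}
Let $A,B,h\in E^\times$, and suppose that $m=v(h^pAB)$ satisfies $0<m<e$.
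Put $c=1-h^pAB$ and $\alpha=(c,A)=-(c,B)$.
\begin{enumerate}
\item[(a)] If $d(A)+d(B)>e-m$, then $\alpha=0$.
\item[(b)] If $1+A\in E^p$, then $d(A)\geq\frac{p-1}p\bigl(e-\max(v(A),0)\bigr)$.
\item[(c)] If $A,B$ are independent and $v(a_i-1)>m$ for all $i$, then $\alpha$ does not lie in $\sum_i(a_i)\cup H^1(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a)\quad
By symmetry we may assume that $d(A)\geq d(B)$.
We claim that
\[
d(c)\geq\min\bigl(m+d(B),\ v(p)+m/p\bigr).
\]
This is clear if $d(B)=0$.
Otherwise, for $0<s<d(B)$ write $h^pAB=g^p(1+y)$ with $v(y)\geq s$.
Then $v(g)=m/p$, and $c\equiv(1-g)^p$ modulo $pg$ and $g^py$, which gives the claim.
Since $d(A)>(e-m)/p$ and $v(p)=e-e/p$, we get $d(c)+d(A)>e$.
Now apply Lemma \ref{symbols}(a).

(b)\quad
We may assume that $v(A)<e$.
Write $1+A=(1+u)^p$.
Then $A=u^p+puQ(u)$, where $Q$ is an integral polynomial of degree $p-2$.
Hence $v(u)<e/p$, and
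\[
v(A/u^p-1)\geq v(p)-(p-1)\max(v(u),0)>0.
\]
Thus $v(u)=v(A)/p$, and the bound follows.

(c)\quad
Pass to the field $E'$ of Lemma \ref{symbols}(d), and let $z=\nu/(h^pAB)$.
By Lemma \ref{symbols}, $(a_i,1-z)=0$ for all $i$, whereas $\alpha\cup(1-z)=-(1-\nu,AB,A)\neq0$.
\end{proof}

\begin{thm}
\label{wild theorem}
Let $F$ be a field of characteristic $0$ with a real valuation $v$ such that $v(p)>0$ and $\dim_{\dbF_p}\Gamma/p\Gamma\geq2$, where $\Gamma=v(F^\times)$.
Then $F$ does not satisfy $\CR_3$.
If $p$ is odd, then the completion $E$ of $F$ does not satisfy $\CR_2$.
\end{thm}
\begin{proof}
The group $\Gamma$ is not cyclic, so every coset of $p\Gamma$ is dense in $\dbR$.
This allows all the choices of values below.

\medskip
Case 1: $p=2$.
Here $v(2)=e/2$.
Choose $A,B,h,h_0\in F^\times$ such that $A,B$ are independent, $m=v(h^2AB)$ is less than $v(A)$ and $v(B)$, $v(h_0)>0$, and
\[
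v(A)\approx v(B)\approx m\approx e/2,\qquad v(h_0)\approx0.
\]
The sign $\approx$ denotes equality up to an error which these choices make arbitrarily small.
Put $\gamma=h_0/(1+h_0^2)$ and $\kappa=h_0\gamma$, so that $\kappa-\kappa^2=\gamma^2$.
Let $\alpha=(c,A)$ be as in Lemma \ref{depth}, and let
\[
a_1=1+A,\qquad a_2=1+B,\qquad a_3=1+\kappa^2A.
\]

We first show that $\alpha$ dies in $E(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$.
In this field write $\sqrt{a_1}=1+u$ and $\sqrt{a_3}=1+\kappa u+w$.
Then
\[
A=u^2+2u,\qquad w^2+2(1+\kappa u)w=-2\gamma^2u.
\]
So $v(u)\approx e/4$ and $v(w)\approx3e/8$.
For $g=2\gamma/w$ we have $v(g)\approx e/8$ and
\[
\frac A{u^2}=1+\frac2u=1-\frac{g^2}{1+2(1+\kappa u)/w}.
\]
This is congruent to $(1-g)^2$ modulo $2g^2/w$ and $2g$, whose values are $\approx3e/8$ and $\approx5e/8$.
Together with Lemma \ref{depth}(b) for $B$, we get a lower bound $\approx3e/8+e/4$ for $d(A)+d(B)$.
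As $e-m\approx e/2$, Lemma \ref{depth}(a) applies.

Next we move $a_3$ slightly so that the splitting takes place over $F$.
Let $\xi=\sqrt{a_1}$, $\eta=\sqrt{a_2}$, and $E_1=E(\xi,\eta)$.
The values of $\xi-1$ and $\eta-1$ show that $[E_1:E]=4$.
Let $q=\langle c,A,-cA\rangle$ be the squaring form on the pure quaternions of $(c,A)$, and let $b$ be its bilinear form.
By the previous step, the equation $q(\mathbf x)=a_3$ has a solution
\[
\mathbf x=\mathbf x_0+\xi\mathbf x_1+\eta\mathbf x_2+\xi\eta\mathbf x_3,\qquad\mathbf x_i\in E^3.
\]
The Weil restriction of this affine quadric from $E_1$ to $E$ is thus rational, so its $E$-points are Zariski dense.
We may therefore assume that the four conjugates of $\mathbf x$ are not coplanar, that is, that $\mathbf x_1,\mathbf x_2,\mathbf x_3$ are linearly independent.
The condition $q(\mathbf x)\in E$ reads
\begin{gather*}
b(\mathbf x_0,\mathbf x_1)=-a_2b(\mathbf x_2,\mathbf x_3),\qquad
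b(\mathbf x_0,\mathbf x_2)=-a_1b(\mathbf x_1,\mathbf x_3),\\
b(\mathbf x_0,\mathbf x_3)=-b(\mathbf x_1,\mathbf x_2).
\end{gather*}
Approximate $\mathbf x_1,\mathbf x_2,\mathbf x_3$ by vectors in $F^3$, and solve this nonsingular linear system for $\mathbf x_0$.
We obtain $\mathbf x'\in F(\xi,\eta)^3$ such that $a_3'=q(\mathbf x')$ lies in $F$ and is close to $a_3$.
Then $F(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3'})$ splits $\alpha$.
By Lemma \ref{depth}(c), $\CR_3$ fails for $F$.

\medskip
Case 2: $p$ is odd.
Choose independent $A,B\in F^\times$ such that $t=e-v(A)$ and $s=e-v(B)$ satisfy
\begin{equation}
\label{window}
0<t<\frac ep,\qquad\frac{p-2}{p-1}\,t<s<\frac{p-1}p\,t.
\end{equation}
Put $a=1-A$, $b=1-B$, $\xi=a^{1/p}$, $\theta=1-\xi$, and $F_1=F(\xi)$.
Then $v(\theta)=v(A)/p$, so $E(\xi)/E$ is totally ramified of degree $p$.
Let $\sigma$ be the automorphism with $\sigma\xi=\zeta\xi$, and let $N$ be the norm.
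Over $E$ we have $(a,b)=0$, by Lemma \ref{symbols}(a).
After moving $b$ slightly, we may therefore assume that $b=N\theta'$ with $\theta'\in F_1$.

Let $x=\prod_{k=0}^{p-1}(b^k-a)$.
Then $x/A^p\equiv1-(B/A)^{p-1}$ modulo $p$ and $B^2/A$.
By (\ref{window}), $d(x)>s$, so $(b,x)=0$ over $E$.
Approximating $x$ by a norm from $F(b^{1/p})$, we find $u\in F^\times$ which is a $p$th power in $E$ and satisfies $(b,x)=(b,u)$ over $F$.
Over $F_1$ we have $k(b,b^k-a)=(b^k/a,1-b^k/a)=0$ for $0<k<p$.
Hence
\begin{equation}
\label{slot}
(b,1-a)=(b,u)\quad\text{in }H^2(F_1).
\end{equation}

We now use an operator familiar from the work on triple Massey products \cite{EM17}, \cite{MT16}.
For $y\in F_1^\times$ put $Dy=\prod_{i=0}^{p-1}(\sigma^iy)^i$.
Then $(\sigma-1)(Dy)=-(Ny)$ in $H^1(F_1)$, and $N(Dy)$ is a $p$th power in $F$.
Let
\[
\beta=(b,D\theta)+(u,D\theta')\in H^2(F_1).
\]
This class is $\sigma$-invariant by (\ref{slot}), and $\Cor(\beta)=0$.
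As $F_1/F$ is cyclic, $\beta=\res(\alpha)$ for some $\alpha\in\Br(F)$, and $p\alpha=\Cor(\beta)=0$.
The field $F(a^{1/p},b^{1/p},u^{1/p})$ splits $\alpha$, and so does $E(a^{1/p},b^{1/p})$.
Both assertions of the theorem thus follow from the next claim.

\medskip
{\bf Claim:} \ There is no $f\in E^\times$ with $(b,D\theta)=(b,f)$ in $H^2(E(\xi))$.

We may replace $E$ by the field $E'$ of Lemma \ref{symbols}(d).
The element $\mu=(1-\zeta)\xi/\theta$ has value $t/p$, and $\sigma^i\theta/\theta\equiv1+i\mu$ modulo $\zeta-1$.
Over $\dbF_p$, the logarithmic derivative of $\prod_i(1+iX)^i$ is $\sum_{n\geq0}(-X)^n\sum_ii^{n+2}$, which has order exactly $p-3$.
So this product is $1+c_0X^{p-2}+\cdots$ with $c_0\neq0$.
It follows that
\[
D\theta=\theta^{p(p-1)/2}(1-\omega),\qquad v(\omega)=(p-2)t/p.
\]
Put $z=\nu/(B\omega)$, so $v(z)=s-(p-2)t/p>0$.
Since $v(N\omega)\equiv2v(A)$ modulo $p\Gamma$, Lemma \ref{symbols}(c),(d) gives
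\begin{equation}
\label{nonzero}
\Cor(b,D\theta,1-z)=\Cor(1-\nu,B,\omega)=(1-\nu,B,N\omega)\neq0.
\end{equation}

On the other hand, expansion in the basis $1,\theta\nek\theta^{p-1}$ shows that $\sigma-1$ raises values in $E(\xi)$ by at least $t/p$.
As $\Tr\equiv(\sigma-1)^{p-1}$ modulo $p$, the trace raises values by at least $(p-1)t/p$.
Expanding the norm, we get $N(1-z)=1-Nz+\Tr(y)$ with $v(y)\geq v(z)$.
Therefore, by (\ref{window}),
\[
v(N(1-z)-1)\geq\min\bigl(ps-(p-2)t,\ s+t/p\bigr)>s.
\]
Thus $(b,N(1-z))=0$, so $\Cor(b,f,1-z)=0$ for every $f\in E^\times$.
Comparison with (\ref{nonzero}) proves the claim.
\end{proof}

\begin{prop}
\label{two generators}
Let $p$ be odd, and let $F$ be a function field in one variable over a finite extension $K$ of $\dbQ_p$.
Then $F$ does not satisfy $\CR_2$.
\end{prop}
\begin{proof}
We may assume that $\zeta\in K$.
Let $C$ and $X$ be as in \S\ref{curves}.
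If $K'/K$ is finite and $C(K')\neq\emptyset$, then some closed point of $C$ has residue field $K'$.
Indeed, the points over proper intermediate fields form finitely many submanifolds of $C(K')$ of smaller dimension.
Such a closed point has a neighborhood in $X$ isomorphic to the open unit disc over $K'$.
We choose $K'$ so ramified that $8p$ divides $e$, where $v$ is normalized by $v(\pi)=1$ for a uniformizer $\pi$ of $K'$.

We first work over $F'=K'(T)$.
Put $m=e/2+1-p$ and
\[
A=T,\quad B=\pi^{e+1}/T,\quad a_1=1+A,\quad a_2=1+B,\quad\alpha=(1-\pi^m,A).
\]
Then $\pi^m=h^pAB$ for a power $h$ of $\pi$.

We claim that $\alpha$ dies in $F'_x(a_1^{1/p},a_2^{1/p})$ for every $x\in\dbP^{1,\an}_{K'}$.
For $x=\infty$ the element $A/a_1$ is a $p$th power in $F'_x$, and for $x=0$ so is $B/a_2$.
This settles these two points.
For other $x$ consider the field $\cH(x)(a_1(x)^{1/p},a_2(x)^{1/p})$.
Since $v(A)+v(B)=e+1$ and $e\geq8p$, Lemma \ref{depth}(b) shows that in this field
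\[
d(A)+d(B)\geq\tfrac{p-1}p(e-1)\geq\tfrac23(e-1)>e-m.
\]
So the symbol vanishes there, by Lemma \ref{depth}(a).
This is the claim if $x$ lies over the generic point.
If $x$ lies over a closed point, then both slots of $\alpha$ are units at $x$, and vanishing over the residue field suffices.

At a point $x_0$ where $v(T)$ is irrational and $e/2<v(T)<e/2+1$, the value group is $\dbZ+\dbZ v(T)$, and $A,B$ are independent.
Hence Lemma \ref{depth}(c) gives
\begin{equation}
\label{bad point}
\alpha\notin(a_1)\cup H^1(F'_{x_0})+(a_2)\cup H^1(F'_{x_0}).
\end{equation}

We now transplant the example to $X$.
At the rational point $T=\pi^{e+1+2pe}$, both $a_1$ and $a_2$ take values which are nonzero $p$th powers.
So the germs of $(a_1)$ and $(a_2)$ vanish there, and by the claim so does that of $\alpha$.
These three sections of $\cF^1$ and $\cF^2$ thus have compact support in the complement $\Delta$ of a small closed disc.
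The space $\Delta$ is an open unit disc over $K'$, and we identify it with an open subset of $X$.
The sheaves $\cF^n|_\Delta$ and the fields $F_x$, $x\in\Delta$, depend only on the analytic space $\Delta$.
Extend the three sections by zero to $X$.
By Proposition \ref{LGP}, they come from classes $(\tilde a_1),(\tilde a_2)\in H^1(F)$ and $\tilde\alpha\in H^2(F)$.

Let $L=F(\tilde a_1^{1/p},\tilde a_2^{1/p})$.
By the claim, $\tilde\alpha$ dies in all the completions $L_y$.
So it dies in $L$, by Proposition \ref{LGP} for $L$.
In view of (\ref{bad point}), $\CR_2$ fails for $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local fields}]
Condition (1) is sufficient by the Main Theorem, where $\dbR$ and $\dbC$ carry the trivial valuation.
Conditions (2) and (3) are cases (i) and (ii) of the Introduction.

Conversely, let $K$ be a finite extension of $\dbQ_p$.
Extend its valuation to $F$ so that some transcendental element has irrational value.
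The value group is then isomorphic to $\dbZ^2$.
So $\CR_3$ fails by Theorem \ref{wild theorem}, and for odd $p$ also $\CR_2$ fails by Proposition \ref{two generators}.
\end{proof}

\section{Surfaces}
\label{surfaces}
In this section $k$ is an algebraically closed field, $r\geq2$, and $(p,r)\neq(2,2)$.
Then $n=p^{r-1}-1$ is at least $2$ and is prime to $p$.
Let $G$ be the additive group of $\dbF_{p^r}$.
It acts by translation on the group $M$ of polynomials in $\dbF_{p^r}[z]$ of degree $<n$.

We need two properties of $M$.
First, if $H\leq G$ has index $p$, then $M^H=M^G=\dbF_{p^r}$, since $|H|>n$.
Second, the cocycle $\varphi(g)=(z+g)^n-z^n$ has nonzero class in $H^1(G,M/M^G)$.
Otherwise there would be a monic $f$ of degree $n$ with $f(z+1)-f(z)$ constant, whereas this difference has degree $n-1$.

\begin{lem}
\label{criterion}
Let $K$ be a function field in one variable over $k$, let $K'/K$ be a Galois extension with group $G$, and let $C$ be a smooth projective geometrically connected curve over $K$.
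If $M$ is a direct summand of the $G$-module $\Pic(C_{K'})$, then $F=K(C)$ does not satisfy $\CR_r$.
\end{lem}
\begin{proof}
Put $L=K'(C)$ and $\cD=\Div(C_{K'})$.
By Tsen's theorem, $H^i(G,K'^\times)=0$ for $i\geq1$ \cite[Ch.\ X, \S7]{Ser79}.
So $\Br(L/F)=H^2(G,L^\times/K'^\times)$.
Let $\alpha\in{}_p\Br(L/F)$ be the image of $\varphi$ under the connecting map of
\[
0\to L^\times/K'^\times\to\cD\to\Pic(C_{K'})\to0.
\]
Let $\Omega$ be the kernel of the surjection $\cD\to\Pic(C_{K'})\to M\to M/M^G$.
It contains $L^\times/K'^\times$, and it contains $\cD^H$ for every $H$ of index $p$.
Since $H^1(G,\cD)=0$, the group $H^1(G,M/M^G)$ injects into $H^2(G,\Omega)$.
Hence $\alpha$ has nonzero image in $H^2(G,\Omega)$.

Suppose that $F$ satisfies $\CR_r$.
Then $\alpha=\sum_i\chi_i\cup f_i$, with $f_i\in F^\times$ and $\chi_i\in H^2(G,\dbZ)=\Hom(G,\dbQ/\dbZ)$.
Write
\[
\textstyle\sum_i\chi_i\otimes\operatorname{div}(f_i)=\sum_P\chi_P\otimes P,
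\]
where $P$ runs over the closed points of $C$, viewed in $\cD^G$.
The image of $\alpha$ in $H^2(G,\cD)$ is zero.
By Shapiro's lemma, $\chi_P$ is therefore trivial on the stabilizer of a point above $P$.
So if $\chi_P\neq0$ and $H=\Ker(\chi_P)$, then $P=\sum_{g\in G/H}gP'$ for some $P'\in\cD^H\subseteq\Omega$.
In $H^2(G,\Omega)$ we get
\[
\chi_P\cup P=\Cor_H^G(\res_H(\chi_P)\cup P')=0.
\]
Thus $\alpha$ maps to zero in $H^2(G,\Omega)$, a contradiction.
\end{proof}

\begin{lem}
\label{Jacobians}
Suppose that $k$ is the algebraic closure of a prime field.
Let $\Delta$ be a finite group and $A$ an abelian variety over $k$.
Then $\Delta$ acts freely on a smooth projective connected curve over $k$ whose Jacobian $J$ satisfies $\Hom(A,J)=0$.
\end{lem}
\begin{proof}
Let $A$ be defined over a finite extension $k_0\subset k$ of the prime field.
Take a Schottky group over $k_0((t))$ which surjects onto $\Delta$.
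The kernel uniformizes a Mumford curve $Y$ with a free $\Delta$-action \cite{Mum72}.
Its Jacobian $J_Y$ has toric reduction.
So some inertia element acts on the rational Tate module $V_pJ_Y$ unipotently, with all Jordan blocks of size $2$ \cite{Gro72}.
The same then holds on $V=\Hom(V_pA,V_pJ_Y)$.

Spread out $Y$, its free action, and $A$ to smooth proper schemes over a normal finitely generated ring $R\subset k_0((t))$ which contains $1/p$ and whose fraction field contains $k_0$.
The representation of $\pi_1(\Spec R)$ on $V$ is semisimple \cite{Fal84}, \cite{Zar14}.
So the Zariski closure $\mathbf G$ of its image is reductive.
By the Jacobson--Morozov theorem, some cocharacter of $\mathbf G$ over $\bar\dbQ_p$ has only the weights $\pm1$ on $V$.

Choose $m\geq1$ which kills all roots of unity of degree $\leq\dim V$ over $\dbQ_p$.
The cocharacter shows that $\det(g^m-1)$ is not identically zero on $\mathbf G$.
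It is thus nonzero on a nonempty open subset of $\pi_1(\Spec R)$.
By Chebotarev's theorem \cite[Ch.\ 9]{Ser12}, it is nonzero at the Frobenius element of some closed point $s$.
No positive power of this element fixes a nonzero vector of $V$, so $\Hom(A_{\bar s},J_{Y,\bar s})=0$.

In positive characteristic, $Y_{\bar s}$ is the desired curve.
In characteristic $0$, take the geometric fiber at a closed point of $\Spec(R\otimes\dbQ)$ which specializes to $s$, and recall that specialization is injective on homomorphisms of abelian varieties.
\end{proof}

\begin{prop}
\label{bad surface}
Some function field in two variables over $k$ does not satisfy $\CR_r$.
\end{prop}
\begin{proof}
Let $V=\Hom(M,k^\times)$, and let $\epsilon$ be the automorphism $(u',u)\mapsto(u'+u,u)$ of the $G$-module $V\oplus V$.
Put
\[
\tilde\Delta=(V\oplus V)\rtimes(G\times\langle\epsilon\rangle),\qquad Z=V\oplus0.
\]
Then $\Delta=\tilde\Delta/Z$ equals $(V\rtimes G)\times\langle\epsilon\rangle$.
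Its subgroup $N=V\times\langle\epsilon\rangle$ is abelian and normal, and $\Delta/N=G$.

Apply Lemma \ref{Jacobians} twice over the algebraic closure of the prime field, and extend scalars to $k$.
The first application gives a curve $\tilde C$ with a free $\tilde\Delta$-action; put $C_1=\tilde C/Z$.
The second gives a curve $C_2$ with a free $\Delta$-action, such that there is no nonzero homomorphism between the Jacobians of $C_1$ and $C_2$.

Put $K=k(C_2)^\Delta$ and $K'=k(C_2)^N$.
Let $C$ be the curve over $K$ obtained from $C_1\times_kk(C_2)$ by Galois descent along the diagonal action of $\Delta$.
The choice of $C_2$ gives $\Pic(C_1\times_kk(C_2))=\Pic(C_1)$.
As $\Br(K')=0$, it follows that $\Pic(C_{K'})=\Pic(C_1)^N$.
By Lemma \ref{criterion}, it suffices to show that $M$ is a direct summand of this $G$-module.

Let $\mathcal L$ be a line bundle on $C_1$ whose class is $N$-invariant, and let $u\in V$.
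Lifts of $\epsilon$ and $u$ to $\mathcal L$ have a scalar commutator, which is multiplicative in $u$ and in $\mathcal L$.
This defines a homomorphism
\[
\rho\colon\Pic(C_1)^N\to\Hom(V,k^\times)=M.
\]
It is $G$-equivariant because $\epsilon$ is central in $\Delta$.

The direct image of $\mathcal O_{\tilde C}$ on $C_1$ is the sum of the eigen-line bundles $\mathcal L_\chi$, for $\chi\in\Hom(Z,k^\times)=M$.
The preimage of $N$ in $\tilde\Delta$ centralizes $Z$, so it acts on each $\mathcal L_\chi$.
Thus $\chi\mapsto\mathcal L_\chi$ is a $G$-homomorphism $M\to\Pic(C_1)^N$.
The commutator of $\epsilon$ and $(0,u)$ in $\tilde\Delta$ is $(u,0)\in Z$.
Hence $\rho(\mathcal L_\chi)=\chi$, which gives the splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
(a)\quad
Extend the $p$-adic valuation of $\dbQ$ to a valuation of $K$ with values in $\dbQ$.
Extend it further to $F$, so that $1$ and the values of a transcendence basis are real numbers linearly independent over $\dbQ$.
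The value group surjects onto $\dbZ^d$, and it is isomorphic to $\dbZ^{d+1}$ if $K$ is a number field.
So Theorem \ref{wild theorem} applies.

(b)\quad
Suppose first that $d=1$ and $K$ is a number field.
By (a), only the case where $p$ is odd and $r=2$ remains.
The completion of $F$ at the above valuation does not satisfy $\CR_2$.
Neither does the henselization, which has the same absolute Galois group.
Now use Lemma \ref{permanence}(a).

If $d=1$ and $K$ is a global function field, replace $K$ by its prime field.
If $d>2$, enlarge $K$ inside $F$.
We may thus assume that $d=2$.
Let $k$ be the algebraic closure of $K$.
The compositum $F_1=Fk$ is the function field of a surface in $\dbP^3_k$, say of degree $\delta$.
Projection from a point outside the surface has degree $\delta$.
If $\delta\geq2$, projection from a smooth point of the surface has degree $\delta-1$.
So $F_1$ has degree prime to $p$ over some subfield $k(x,y)$.

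Let $F_0$ be the field of Proposition \ref{bad surface}, and embed $k(x,y)$ in it over $k$.
Some residue field $F_2$ of $F_0\otimes_{k(x,y)}F_1$ has degree prime to $p$ over $F_0$.
By Lemma \ref{permanence}(b), $F_2$ does not satisfy $\CR_r$.
As $F_2$ is algebraic over $F$, Lemma \ref{permanence}(a) completes the proof.
\end{proof}

\section{Massey products}
Efrat and Matzri deduce the vanishing of triple Massey products from $\CR_2$ \cite[\S6]{EM15}.
With all $r$ and $n$ available, their argument extends to matric products.

Let $\chi_1\nek\chi_r,\psi_1\nek\psi_s$ be $1$-cocycles of $G_F$ with values in $\dbZ/p$, and let $\beta_{ij}$ be $n$-cocycles, $n\geq1$.
Suppose that there are $n$-cochains $u_j$ and $u_i'$ with
\[
\textstyle\partial u_j=\sum_i\chi_i\cup\beta_{ij},\qquad\partial u_i'=\sum_j\beta_{ij}\cup\psi_j.
\]
Then $c=\sum_ju_j\cup\psi_j+\sum_i\chi_i\cup u_i'$ is a cocycle.
The classes of all such $c$ form the \textsl{matric triple Massey product} $\langle(\chi_i),(\beta_{ij}),(\psi_j)\rangle\subseteq H^{n+1}(F)$.
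For $r=s=1$ it contains zero over every field \cite{Mat18}.

\begin{cor}
Let $F$ be as in the Main Theorem.
Then for all $r$, $s$ and $n$, every nonempty product $\langle(\chi_i),(\beta_{ij}),(\psi_j)\rangle$ contains zero.
\end{cor}
\begin{proof}
The cochain $c$ restricts to zero on the common kernel of the $\chi_i$ and the $\psi_j$.
By the Main Theorem, its class lies in $\sum_i\chi_i\cup H^n(F)+\sum_jH^n(F)\cup\psi_j$.
We can therefore make it zero by adding cocycles to the $u_i'$ and the $u_j$.
\end{proof}

\end{document}
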